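\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\slp}{sl}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\SL}{SL}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cir}[1]{\langle #1\rangle}

\title{Minimal Representations of Genus Zero\\ Nonabelian Hodge Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dou\c{c}ot showed that an enriched tree determines the classes of representations of a genus zero nonabelian Hodge space lying in one $\SL_2(\IC)$-orbit. We determine all its representations, that is, the orbit under Fourier transforms, M\"obius transformations, twists and admissible deformations, for arbitrary singularities. The types of minimal rank are readings of a single enriched tree of smallest rank, apart from two explicit families, for which we list them as well. A space of dimension $2g>0$ has at most $\lfloor (g+3)/2\rfloor$ minimal types if $g\neq2$, and at most $3$ if $g=2$. These bounds are attained for every $g$.
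\end{abstract}

\noindent\emph{Keywords:} irregular connections; Lax representations; Fourier transform; fission trees; Katz algorithm.

\section{Introduction}

\subsection{General motivation: finding all Lax representations}

The singularities of an algebraic connection on a Zariski open subset of $\IP^1$ are recorded by its \emph{formal data} $\bm\Sigma=(\bm\Theta,\bm{\mathcal C})$, consisting of a global irregular class and of the conjugacy classes of the formal monodromies. These data define a nonabelian Hodge space $\mathcal M(\bm\Sigma)$ \cite{BB,B18}, and are an abstract Lax representation of an isomonodromy system.

Very different formal data are expected to give the same space when they are related by \emph{basic operations}: M\"obius transformations, twists by rank one connections, and the action of $\SL_2(\IC)$ on the Weyl algebra, which includes the Fourier transform $F$. Following \cite[Definitions 1.1 and 1.2]{D24}, a (weak) \emph{representation} of $\mathcal M(\bm\Sigma)$ is anything obtained from $\bm\Sigma$ by a sequence of basic operations and admissible deformations. A \emph{class} is a representation up to admissible deformation. The aim of this article is to describe all the classes of a given space.

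\subsection{Enriched trees and known dualities}

Extending Boalch's readings of simply-laced supernova quivers \cite{B12}, Dou\c{c}ot attaches to $\bm\Sigma$ an \emph{enriched tree}. It is the fission tree, with its conjugacy classes, of an element of $\SL_2(\IC)\cdot\bm\Sigma$ of \emph{generic form}, i.e., singular only at $\infty$ with slopes $\leq2$. We call the rank of that element the rank of the tree. His main result \cite[Theorem 1.5]{D24} reconstructs, from a tree with $k$ principal subtrees, the $k+1$ classes which meet $\SL_2(\IC)\cdot\bm\Sigma$. We call these nearby classes the \emph{readings} of the tree. Twists and M\"obius transformations change the tree, so the readings are only some of the representations.

The full orbit is understood in the rigid case, by the Katz--Deligne--Arinkin algorithm \cite{Katz,Ari}. For Fuchsian and unramified data, middle convolutions are governed by Weyl groups \cite{CB,HO}. The orbit of one Stokes circle is determined in \cite{D25}. That article asks whether some minimal tree classifies the spaces in general, and whether the reduction of the rank can stop at a local minimum. Certain orbits of data with two singularities are described in \cite{D26}, and many dualities in dimension four appear in \cite{KNS,Kaw}. Oshima \cite{Osh} classifies unramified spectral types under a coarser relation, which also allows confluence.

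\subsection{Main results: from nearby representations to all representations}

Throughout, $\bm\Sigma$ is the formal data of an irreducible connection, and $\mathcal M=\mathcal M(\bm\Sigma)$ has dimension $2g>0$. A representation is \emph{minimal} if it has the least rank among all representations of $\mathcal M$.

\begin{Definition}
For each eigenvalue of the formal monodromy of a Stokes circle and each $j\geq1$, count the Jordan blocks of size $\geq j$. The nonzero numbers obtained are the \emph{parts} of the circle. A point is \emph{scalar} if it carries a single circle, unramified and with a single part. The \emph{type} of a representation is the fission forest of its nonscalar points, each leaf being labelled by its multiset of parts.
\end{Definition}

Thus a type is a class with its eigenvalues forgotten. Two kinds of formal data will be exceptional.

\begin{Definition}\label{def:forms}
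(1) Formal data $u$ have \emph{chain form} if their singular points are $0$ and $\infty$, all slopes are $\leq1$, and at $a=0,\infty$ the irregularity $m_a$ equals the largest part of the tame circle. Let $i_a$ be the number of parts of that circle equal to $m_a$, let $p_a$ be the largest slope at $a$, and put
\[
L^+=\min\bigl(i_0,\lfloor 1/p_\infty\rfloor\bigr),\qquad L^-=\min\bigl(i_\infty,\lfloor 1/p_0\rfloor\bigr).
\]
The \emph{shift} $S$ twists by a power of $z$ so that a largest tame part at $0$ has eigenvalue $1$, then applies $F$, then $\iota\colon z\mapsto1/z$. Put $u_t=S^tu$ for $0\leq t\leq L^+$, and $u_{-t}=\iota S^t\iota u$ for $0\leq t\leq L^-$.

(2) Formal data have \emph{cubic form} if $\infty$ is the only singular point, half of the exponents have slope $\leq1$, and the other half are of the form $z^3+(\text{slope}\leq1)$.
\end{Definition}

Our main result says that, with these two exceptions, one tree sees every minimal type.

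\begin{Theorem}\label{thm:main}
Among the enriched trees of the representations of $\mathcal M$, each one of smallest rank has a reading which is minimal. Moreover, exactly one of the following holds.
\begin{enumerate}
\item[$(A)$] No minimal representation has chain or cubic form. Then there is a tree of smallest rank whose readings of lowest rank give all the minimal types of $\mathcal M$.
\item[$(B)$] Some minimal representation $u$ has chain form. Then the minimal types are those of the $u_t$, for $-L^-\leq t\leq L^+$.
\item[$(C)$] Some minimal representation $u$ has cubic form. Then the minimal types are those of $u$, $Fu$ and $F(e^{-z^3}\otimes u)$.
\end{enumerate}
Every representation of chain or cubic form is minimal. In cases $(B)$ and $(C)$, if there are at least three minimal types, no enriched tree has all of them among its readings.
\end{Theorem}

To deal with arbitrary ranks and to keep track of eigenvalues, we use two kinds of \emph{moves} (Section~\ref{sec:moves}). A move is a Fourier transform or a middle convolution, preceded by a twist and a M\"obius transformation. The rank it produces is read off from slopes and parts.

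\begin{Theorem}\label{thm:all}
Let $\bm\Sigma'$ also be the formal data of a nonrigid irreducible connection. Apply rank-lowering moves to $\bm\Sigma$ and to $\bm\Sigma'$, in any order, until none is left. The results $\bm\Sigma_0$ and $\bm\Sigma'_0$ are minimal. The data $\bm\Sigma'$ are a representation of $\mathcal M(\bm\Sigma)$ if and only if, up to a twist and an admissible deformation, $\bm\Sigma_0'$ is obtained from $\bm\Sigma_0$ by rank-preserving moves. If $g\geq2$, these moves produce only finitely many classes modulo twists.
\end{Theorem}

\begin{Theorem}\label{thm:count}
The largest possible number of minimal types of a space of dimension $2g>0$ is $\lfloor (g+3)/2\rfloor$ if $g\neq2$, and $3$ if $g=2$.
\end{Theorem}

Let us sketch the method. The rank of a connection is measured by pairing it with a delta module at a general point $t$. Pulling this module back along a sequence of basic operations gives a rigid connection $K_t$, one of whose Stokes circles moves with $t$. The moving circle gives a lower bound for the rank. When the bound is attained, a step of the Katz--Deligne--Arinkin algorithm for $K_t$ can be chosen so as to preserve the rank of $\bm\Sigma_0$. It then remains to classify the rank-preserving Fourier transforms.

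Several ingredients are borrowed. The function $\gamma$ of Section~\ref{sec:reduced}, and the use of its minimisers to lower the rank of a rigid connection, come from Arinkin \cite{Ari}. The lattice is that of the diagrams of \cite{D21}. The strategy is modelled on the Noether--Fano method for minimal models of plane curves (see \cite{CC}), an analogy explained by Rains' description of differential equations as sheaves on noncommutative rational surfaces \cite{Rains}. The shift is among the operations studied in \cite{D26}, and is a counterpart of the Hanany--Witten move in physics \cite{HW}. For $g=2$, instances of $(B)$ and $(C)$ occur in \cite{Kaw}.

\subsection{Outlook}

Like \cite{D24}, this article concerns weak representations. We do not construct isomorphisms between the spaces, and we do not ask whether there are isomorphisms of another origin. It would also be interesting to describe the finite groups of Section~\ref{sec:eigen} in terms of diagrams.

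\subsection{Contents}

Section~\ref{sec:lattice} makes the basic operations act on a lattice. Section~\ref{sec:reduced} proves the rank inequality and treats the case of equality. Theorems~\ref{thm:main} and~\ref{thm:all} are completed in Section~\ref{sec:classes}. Section~\ref{sec:count} proves Theorem~\ref{thm:count} and discusses examples.

\section{Action of basic operations on formal data}\label{sec:lattice}

\subsection{Formal data as lattice vectors}

Put $z_a=z-a$ and $z_\infty=1/z$. An \emph{exponent} at $a$ is a finite sum $q=\sum c_hz_a^{-h}$ with $h\in\mathbb Q_{>0}$. Its slope $\slp(q)$ is the largest $h$ occurring, with $\slp(0)=0$, and $q_{>h}$, $q_{\geq h}$ denote its truncations. A Stokes circle $I=\cir q$ is a Galois orbit of exponents, with ramification $r_I=|I|$ and irregularity $s_I=r_I\slp(q)$. Its levels are the nonzero numbers $\slp(q-q')$ with $q,q'\in I$. For circles at the same point put
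\[
f_{IJ}=\min_{q\in I,\,q'\in J}\slp(q-q'),\qquad A_{IJ}=\sum_{q\in I,\,q'\in J}\slp(q-q').
\]
The fission exponent $f_{IJ}$ is an ultrametric. Two formal data are admissible deformations of each other, written $u\sim u'$, if there are bijections between their marked points and between their circles which preserve levels, fission exponents, multiplicities and conjugacy classes \cite[Theorem 3.17 and Corollary 3.33]{BDR}. Nonsingular points may be marked freely.

An irreducible formal connection $V$ is determined by its circle $I_V$ and by the formal monodromy $\kappa_V\in\IC^*$ of its determinant, which we call its \emph{colour}. Monodromy is always taken along a positive loop in $z_a$, also for $a=\infty$. We write $r_V$, $s_V$ for the invariants of $I_V$, and $\one_a$ for the trivial connection at $a$. Given formal data, let $m_{V,j}$ be the number of indecomposable summands of length $\geq j$ with composition factors $V$. These numbers determine the formal data, and the nonzero ones are the parts. We call $V$ a \emph{component} if $m_{V,1}>0$.

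Let $\Lambda$ be the group of integer families $u=(m_{V,j})$ with the following properties. At each point $a$ the sum $\sum_{V\text{ at }a,\,j}r_Vm_{V,j}$ has finitely many nonzero terms, and its value $n=n(u)$ does not depend on $a$. At all but finitely many $a$, only $m_{\one_a,1}$ may be nonzero. Formal data are the elements with $n\geq1$ and $m_{V,1}\geq m_{V,2}\geq\dots\geq0$ for all $V$. They are \emph{effective} if they come from an irreducible connection. Put $n_I=\sum_{I_V=I,\,j}m_{V,j}$, and
\begin{gather*}
\Irr_a(u,u')=\sum_{I,J\text{ at }a}n_In'_JA_{IJ},\qquad
\delta_a(u,u')=\Irr_a(u,u')+nn'-\sum_{V\text{ at }a,\,j}m_{V,j}m'_{V,j},\\
(u,u')=2nn'-\sum_a\delta_a(u,u'),\qquad \chi(u)=\prod_{V,j}\kappa_V^{m_{V,j}}.
\end{gather*}
For two connections, $(u,u')$ is the Euler characteristic of the middle extension of their $\mathcal Hom$ (see \cite{Ari}). Hence $(u,u')\leq0$ for nonisomorphic irreducible connections. For effective $u$ we have $\chi(u)=1$ and $2g=2-(u,u)$. Rank one local data with $\chi=1$ always come from a connection.

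\subsection{Basic operations}

Twists and M\"obius transformations permute the coordinates $m_{V,j}$. A twist of colour $\tau$ at $a$ multiplies $\kappa_V$ by $\tau^{r_V}$.

The \emph{modified coordinates} are $\breve m_{V,j}=m_{V,j+1}$ if $V=\one_a$ with $a\neq\infty$, and $\breve m_{V,j}=m_{V,j}$ otherwise. They identify $\Lambda$ with a free abelian group with basis $\breve e_{V,j}$. The vector $\Delta_t=\breve e_{\one_t,1}$ is the class of the delta module at $t\in\IC$. It has rank $0$, and
\begin{equation}\label{eq:delta}
(\Delta_t,\Delta_t)=2,\qquad (u,\Delta_t)=-n(u)\quad\text{if $u$ is nonsingular at $t$.}
\end{equation}
We use the following known properties of the Fourier transform.
\begin{enumerate}
\item[(F1)] \emph{Stationary phase} \cite{Sab}, \cite[Theorem 2.15]{D24}. There is a colour-preserving bijection $V\mapsto FV$ covering the Legendre transform of circles. A circle with invariants $(r,s)$ at $c\neq\infty$ goes to a circle $\cir{-cz+q}$ at $\infty$, where $q$ has invariants $(r+s,s)$. A circle of slope $>1$ at $\infty$ stays there, with invariants $(s-r,s)$. The square of $F$ is $z\mapsto-z$. The automorphism $\breve e_{V,j}\mapsto\breve e_{FV,j}$ of $\Lambda$ sends the class of an irreducible connection to that of its Fourier transform. The latter is again an irreducible connection, except that the $e^{cz}$ are exchanged with delta modules. (In \cite{Sab} the monodromy $\lambda$ on the ramified cover is multiplied by $(-1)^s$, so $\kappa=(-1)^{r-1}\lambda$ is unchanged.)
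\item[(F2)] \emph{$F$ is an isometry.} Substituting the modified coordinates gives
\[
(u,u')=\sum\breve m_{V,j}\breve m'_{V,j}+\sum_I\breve n_I\breve n'_I-\sum_{I,J}B_{IJ}\breve n_I\breve n'_J,
\]
where $B$ is the edge matrix of the diagram \cite[Definition 2.13]{D24}. One has $B_{FI,FJ}=B_{IJ}$ by \cite{D21}.
\item[(F3)] \cite[Propositions 2.16 and 2.17]{D24}. Suppose that, for a finite set of circles, we know the levels, slopes and fission exponents, which circles share a point, and which lie at $\infty$. This determines the same information for their Legendre transforms, except possibly for the slopes at $\infty$.
\end{enumerate}

Let $G$ be the group of automorphisms of $\Lambda$ generated by $F$, twists and M\"obius transformations. It contains the symplectic transformations, and preserves $\chi$ and the bilinear form. If $u$ is effective and $(u,u)\leq0$, then every element of $Gu$ is effective of rank $\geq2$. A word $\Phi$ in the generators also defines a bijection $V\mapsto\Phi V$. It covers a bijection of circles, and multiplies the colours on each circle by a constant. Write $e_{V,j}$ for the unit vectors in the unmodified coordinates.

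\begin{Lemma}\label{lem:track}
Let $\Phi$ be a word in the generators.
\begin{enumerate}
\item[$(1)$] For $V$ outside a finite set, $\breve m_{\Phi V,j}(\Phi u)=\breve m_{V,j}(u)$ for all $j$ and $u$.
\item[$(2)$] On each circle, $\Phi(e_{V,1}-e_{V',1})=e_{\Phi V,1}-e_{\Phi V',1}$ for $V$, $V'$ outside a finite set.
\item[$(3)$] For all but finitely many $t$, the vector $\Phi\Delta_t$ is effective or equal to some $\Delta_c$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Statements (1) and (2) hold for the generators and pass to compositions. A generator sends an effective vector to an effective vector or to some $\Delta_{c'}$, and does the same to all but finitely many $\Delta_c$. Since $t\mapsto\Phi\Delta_t$ is injective, (3) follows by induction on the length of the word.
\end{proof}

\subsection{Admissible deformations}

\begin{Lemma}\label{lem:ext}
Let $I\mapsto I'$ be a bijection between finite sets of circles at $a$ and at $a'$, preserving levels and fission exponents. There is an unramified $q$ such that $f_{I,\cir q}=\slp(I')$ for all $I$.
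\end{Lemma}

\begin{proof}
Choose $I_0$ with $h=\slp(I_0')$ minimal, so that $\slp(I')=\max(h,f_{II_0})$ for all $I$. As $I_0$ has no level $>h$, its truncation $q=(I_0)_{>h}$ is unramified. If $h$ is a positive integer, add to $q$ a general multiple of $z_a^{-h}$. When $f_{II_0}>h$ we get $f_{I,\cir q}=f_{II_0}$. When $f_{II_0}\leq h$ we get $f_{I,\cir q}\leq h$. Equality holds by the choice of $q$ if $h$ is an integer. Otherwise it holds because $h$ is a level of $I'$, hence of $I$.
\end{proof}

\begin{Proposition}\label{prop:commute}
Every representation of $\mathcal M(u)$ is an admissible deformation of an element of $Gu$. The deformation can be chosen to respect the point $\infty$ and all slopes.
\end{Proposition}

\begin{proof}
Suppose $v\sim v'$ with $v\in Gu$. After a M\"obius transformation of $v$ and a twist by the exponentials given by Lemma~\ref{lem:ext}, the deformation respects $\infty$ and the slopes. Then $Fv\sim Fv'$ by (F1) and (F3). A twist of $v'$ is matched by the regular singular twist of $v$ having the same colours at corresponding points. A M\"obius transformation does not change the class. The result follows by induction on the number of operations.
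\end{proof}

\subsection{Operations which preserve every rank}

\begin{Proposition}\label{prop:rankpres}
Let $\Phi\in G$ satisfy $n\circ\Phi=n$ on $\Lambda$. If $u$ and $\Phi u$ are formal data, then a twist of $\Phi u$ is an admissible deformation of $u$.
\end{Proposition}

\begin{proof}
Let $w\in\Lambda_0:=\ker n$, and give each $q\in I$ the weight $n_I(w)$. The total weight at $a$ is zero, so
\[
-\Irr_a(w,w)=\int_0^\infty\sum_E(\text{weight of }E)^2\,dh,
\]
where $E$ runs over the classes of exponents with equal truncation $q_{>h}$. Hence
\begin{equation}\label{eq:pos}
(w,w)\geq\sum m_{V,j}(w)^2,\quad\text{with equality only if all }n_I(w)=0.
\end{equation}

Fix $(V,j)$, take a general $V'$ on the same circle, and put $w=\Phi(e_{V,j}-e_{V',1})\in\Lambda_0$. Pairing with $\Phi(e_{V',1}-e_{V'',1})$ for general $V''$ and using Lemma~\ref{lem:track}(2) gives $m_{\Phi V',1}(w)=-1$. As $w$ has rank zero it has another nonzero coordinate. Since $(w,w)=2$, \eqref{eq:pos} forces $w=e_{W,j'}-e_{\Phi V',1}$, with $W$ on the circle of $\Phi V'$. The invariance of $\chi$ gives $W=\Phi V$, and $j'$ does not depend on $V'$ by Lemma~\ref{lem:track}(2). Pairing with any $v\in\Lambda$ gives $m_{\Phi V,j'}(\Phi v)=m_{V,j}(v)$. The same holds for $\Phi^{-1}$, so $\Phi$ permutes the unmodified coordinates.

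Let $O$ be the class of the trivial connection. Then $\Phi O$ has rank one and $\chi(\Phi O)=1$. After a twist we may therefore assume $\Phi\one_a=\one_{\phi(a)}$, for a bijection $\phi$ of $\IP^1$. For $V$ at $a$ put $x_V=e_{V,1}-r_Ve_{\one_a,1}\in\Lambda_0$. Since $\Phi x_V\in\Lambda_0$, the connection $\Phi V$ lies at $\phi(a)$ and has rank $r_V$. It has colour $\kappa_V$ by the invariance of $\chi$. Moreover $\Phi$ preserves
\[
\Irr_a(O,x_V)=s_V\qquad\text{and}\qquad\Irr_a(x_V,x_W)=A_{I_VI_W}-r_Ws_V-r_Vs_W.
\]
So the induced bijection between all the circles at $a$ and at $\phi(a)$ preserves the numbers $r_I$ and $A_{IJ}$.

These numbers determine the levels and fission exponents. Indeed, fix $q\in I$, and for $h\geq0$ let $\psi_I(h)$ be the mean of $\max(h,\slp(q-q'))$ over $q'\in I$. This function is increasing and piecewise linear, its break points are the levels of $I$, and $A_{IJ}=r_Ir_J\psi_I(f_{IJ})$. Its right derivative at $h$ is the inverse of the ramification of $q_{>h}$, and this ramification is $\min\{r_J:f_{IJ}\leq h\}$. Thus $\psi_I^{-1}$ vanishes at $A_{II}/r_I^2$, and its right derivative at $y$ is $\min\{r_J:A_{IJ}\leq r_Ir_Jy\}$. This determines $\psi_I$, and hence the levels and the $f_{IJ}$.

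Finally, the sequences $(m_{V,j}(u))_j$ and $(m_{\Phi V,j}(\Phi u))_j$ are nonincreasing and are permutations of each other, so they are equal.
\end{proof}

\section{Reduced representations}\label{sec:reduced}

\subsection{Local estimates}

Let $u$ be formal data with exponents $q_1,\dots,q_n$ at $a$. For $V$ at $a$ and $q$ unramified, put
\[
\gamma(u,V)=n+\frac1{r_V}\sum_i\sum_{q'\in I_V}\slp(q_i-q')-\frac{m_{V,1}(u)}{r_V},\qquad
\beta_a(u,q)=\sum_i\bigl(\slp(q_i-q)-1\bigr)_+,
\]
where $x_+=\max(x,0)$. For formal data $u'$, the weights $w_V(u')=r_V\sum_jm_{V,j}(u')$ at $a$ add up to $n(u')$. Since $m_{V,j}\leq m_{V,1}$,
\begin{equation}\label{eq:basic}
\delta_a(u,u')\geq\sum_{V\text{ at }a}w_V(u')\,\gamma(u,V).
\end{equation}

\begin{Lemma}\label{lem:comp}
If $V$ is not a component of $u$, some component $V'$ satisfies $\gamma(u,V')<\gamma(u,V)$.
\end{Lemma}

\begin{proof}
Choose $i$ and $q\in I_V$ minimising $\slp(q_i-q)$. Then $\slp(q_j-\sigma q_i)\leq\slp(q_j-\sigma q)$ for all $j$ and all Galois automorphisms $\sigma$. Take a component $V'$ on $\cir{q_i}$, average over $\sigma$, and use $m_{V',1}>0=m_{V,1}$.
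\end{proof}

Hence $\gamma_a=\min_V\gamma(u,V)$ exists, and is attained only by components. Let $d_a$ be the minimum over the $V$ of rank one, call such a minimiser \emph{optimal}, and put $D=\sum_ad_a$. We have $d_a=0$ exactly at the scalar points.

Write the slope of $V$ as $p=s/r$ in lowest terms, so that $r\mid r_V$. Call $q_i$ \emph{aligned} with $V$ if it has the same leading term as some element of $I_V$; for $p=0$ this means $q_i=0$. Let $y_i$ be $1$ plus the mean of $\slp(q_i-q)$ over $q\in I_V$, minus $1/r_V^2$ if $q_i\in I_V$. The leading coefficient takes $r$ values equally often on $I_V$, so
\begin{equation}\label{eq:contrib}
\gamma(u,V)\geq\sum_iy_i,\qquad
\begin{cases}
y_i=1+\max(\slp q_i,p)&\text{if $q_i$ is not aligned,}\\
y_i\geq1+p-(s+1)/r^2\geq0&\text{if $q_i$ is aligned.}
\end{cases}
\end{equation}

The \emph{head} $q_V^\circ$ of $V$ is the unramified exponent formed by the terms of $q\in I_V$ which precede the first fractional power. It is all of $q$ if $r_V=1$. Put
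\[
\beta^*(u,V)=\begin{cases}n&\text{if $V$ has a level $>2$,}\\ \beta_a(u,q_V^\circ)&\text{otherwise.}\end{cases}
\]
Say that $V$ is \emph{foreign} to a circle $I$ if $f_{I,I_V}\geq1/r_V$. This holds unless $I_V$ is a truncation of $I$.

\begin{Lemma}\label{lem:local}
\begin{enumerate}
\item[$(1)$] If $r_V>1$, then $\gamma(u,V)\geq n+\beta^*(u,V)$.
\item[$(2)$] If $V$ is foreign to all the circles of $u$ at $a$, then $\gamma(u,V)\geq n+\beta^*(u,V)+n/r_V$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Twist so that $q_V^\circ=0$. If $r_V=1$, then (2) is an equality because every $q_i$ has slope $\geq1$. Otherwise $p=s/r$ is the largest level of $V$, and $r\geq2$. Let $x_i=y_i-1$ in case (1), and $x_i=y_i-1-1/r_V$ in case (2). It suffices to show that $x_i\geq(\slp q_i-1)_+$ if $p<2$, and $x_i\geq1$ if $p>2$.

If $q_i$ is not aligned, this follows from $x_i\geq\max(\slp q_i,p)-1/r$. If it is aligned, then
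\[
x_i\geq\theta:=(r-1)(s-1)/r^2\geq0.
\]
In case (1) this comes from \eqref{eq:contrib}. In case (2) it comes from $x_i\geq(1-1/r)(p-1/r_V)$. If $p<2$, then $s\leq2r-1$, so $\theta-(p-1)=(r^2-r+1-s)/r^2\geq0$. If $p>2$, then $s\geq2r+1$, so $\theta\geq2(r-1)/r\geq1$.
\end{proof}

\subsection{Moves}\label{sec:moves}

A \emph{frame} is a choice of a rank one formal connection $\ell_b$ at each point $b$, trivial for almost all $b$.

Given a frame, a point $a$ and an unramified $q$ at $a$, there is a unique rank one connection with local type $\ell_b$ at each $b\neq a$ and with exponent $q$ at $a$. The \emph{Fourier move} at $(a,q)$ twists by its inverse, sends $a$ to $\infty$, and applies $F$. By (F1) the new rank is
\begin{equation}\label{eq:Frank}
\sum_{b\neq a}\gamma(u,\ell_b)+\beta_a(u,q).
\end{equation}
When the $\ell_b$ are optimal, we call the data to which $F$ is applied a \emph{normalisation} of $u$ at $(a,q)$.

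Suppose that the product $\lambda$ of the colours of the frame is not $1$. Choose an auxiliary point $a$ where $u$ and the frame are nonsingular. The Fourier move at $(a,0)$ gives data of rank $N=\sum_b\gamma(u,\ell_b)$. Their only finite singularity is $0$, which is tame, with a part $n$ of colour $\lambda$ and a part $N-n$ of colour $1$. Twist by the power of $z$ of colour $\lambda^{-1}$ at $0$, and apply $F^{-1}$. This composite is the \emph{convolution move}. The result is scalar at $\infty$, of rank
\begin{equation}\label{eq:Crank}
\sum_b\gamma(u,\ell_b)-n.
\end{equation}
At finite distance it has, up to colours, the same modified coordinates as the data to which $F$ was applied. So the move only changes the size of the part $m_{\ell_b,1}$ at each point $b$, by $N-2n$.

A move is \emph{level} if it preserves the rank of $u$. By the last remark, \emph{a level convolution preserves the type}.

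\begin{Definition}
Let $u$ be effective with $(u,u)\leq0$. It is \emph{reduced} if $D\geq2n$ and $D-d_a+\beta_a(u,q)\geq n$ for all $a$ and $q$. In that case a \emph{pivot} is a pair $(a,q)$, with $q$ taken modulo multiples of $z_a^{-1}$, such that $D-d_a+\beta_a(u,q)=n$.
\end{Definition}

For effective data of rank $n\geq2$, a frame with $\sum\gamma(u,\ell_b)<2n$ has $\lambda\neq1$. Otherwise it would come from a rank one connection $\ell$ with $(u,\ell)>0$. Thus $u$ is reduced exactly when no move lowers its rank. The level Fourier moves are then those at a pivot with an optimal frame.

\begin{Lemma}\label{lem:red}
Let $u$ be reduced. Then
\[
\sum_{b\neq a}\gamma_b+\beta^*(u,V)\geq n\quad\text{for all $V$ at $a$},\qquad\text{and}\qquad\sum_b\gamma_b\geq2n.
\]
Moreover $u$ has finitely many pivots.
\end{Lemma}

\begin{proof}
If $\gamma_b<d_b$ for some $b\neq a$, then $\gamma_b\geq n$ by Lemma~\ref{lem:local}(1). Otherwise the first inequality follows from the definitions. The second is $D\geq2n$ if all $\gamma_b=d_b$. If not, some $\gamma_a$ is attained by a ramified $V$, and we add $\gamma_a\geq n+\beta^*(u,V)$ to the first inequality.

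At a pivot we have $d_a\geq n$, so $a$ is singular, and $\beta_a(u,q)\leq n$. If all $\slp(q_i-q)$ were $\geq2$, they would all equal $2$, and changing the quadratic term of $q$ would lower $\beta_a$. This contradicts reducedness. So $q_{\geq2}=(q_i)_{\geq2}$ for some $i$.
\end{proof}

\subsection{The rank inequality and its equality case}

\begin{Theorem}\label{thm:key}
Let $u$ be reduced of rank $n$, and let $\Phi\in G$. Then $n(\Phi u)\geq n$. If equality holds, a twist of $\Phi u$ is an admissible deformation of data obtained from $u$ by level moves.
\end{Theorem}

\begin{proof}
Put $K_t=\Phi^{-1}\Delta_t$. Let $k=k(\Phi)\geq0$ be the least integer which is the rank of $K_t$ for infinitely many $t$. It exists by Lemma~\ref{lem:track}(3), since $\IC$ is uncountable. If $k=0$, infinitely many $K_t$ are distinct vectors $\Delta_c$. Then \eqref{eq:delta} gives $n\circ\Phi=n$ on $\Lambda$, and Proposition~\ref{prop:rankpres} applies. From now on $k\geq1$.

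By Lemma~\ref{lem:track}(1) there is a finite set $\mathcal B$ such that, for almost all $t$, the vector $K_t$ is $\breve e_{V_t,1}$ plus a combination of the $\breve e_{V,j}$ with $V\in\mathcal B$. Here $V_t=\Phi^{-1}\one_t$, and the circles of the $V_t$ are pairwise distinct. Let $P$ consist of $\infty$, the singular points of $u$, and the points under $\mathcal B$. Consider the $t$ for which $K=K_t$ has rank $k$, and let $a_0$ be the point under $V_t$. After discarding finitely many $t$, the vector $K$ is effective, $\Phi u$ is nonsingular at $t$, and one of the following holds:
\begin{enumerate}
\item[(i)] $a_0\notin P$;
\item[(ii)] $a_0\in P$, the circle of $V_t$ is wild and has multiplicity one in $K$, and $V_t$ is foreign to all the circles of $u$ and to all the other circles of $K$ at $a_0$.
\end{enumerate}

\emph{Step 1: the inequality.} We have $n(\Phi u)=-(u,K)=\sum_a\delta_a(u,K)-2nk$. The numbers $\gamma_a$ below refer to $u$. Put $\varepsilon=\sum\gamma_a-2n\geq0$, and
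\[
X=\sum_{a\in P}\ \sum_{V\text{ at }a,\ V\neq V_t}w_V(K)\bigl(\gamma(u,V)-\gamma_a\bigr)\geq0.
\]
Write $r=r_{V_t}$ and $s=s_{V_t}$. In case (i), $\delta_{a_0}(u,K)=n(r+s)$, so \eqref{eq:basic} gives
\begin{equation}\label{eq:i}
n(\Phi u)\geq n(r+s)+k\varepsilon+X.
\end{equation}
In case (ii), put $C=\sum_{b\neq a_0}\gamma_b$. Then \eqref{eq:basic} and Lemma~\ref{lem:local}(2) give
\begin{align}
n(\Phi u)&\geq r\bigl(C+\gamma(u,V_t)-2n\bigr)+(k-r)\varepsilon+X\notag\\
&\geq n+r\bigl(C+\beta^*(u,V_t)-n\bigr)+(k-r)\varepsilon+X.\label{eq:ii}
\end{align}
By Lemma~\ref{lem:red}, $n(\Phi u)\geq n$ in both cases. This proves the inequality for all $\Phi$. In particular, the result of a level move is again reduced.

\emph{Step 2: a level move which lowers the rank of $K$.} Assume $n(\Phi u)=n$. Then $X=0$. In case (i), $V_t$ is tame and $\varepsilon=0$. In case (ii), $C+\beta^*(u,V_t)=n$ and $(k-r)\varepsilon=0$.

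At each point choose a component $U_a$ of $K$ minimising $\gamma(K,\cdot)$. Since $(K,K)=2$, inequality \eqref{eq:basic} gives
\begin{equation}\label{eq:K}
\sum_a\gamma(K,U_a)<2k.
\end{equation}
In case (i) we take $U_{a_0}=\one_{a_0}$, for which $\gamma(K,U_{a_0})=1$. This is a minimiser if $k\geq2$. If $k=1$, the other terms vanish and \eqref{eq:K} still holds. As $X=0$, we have $\gamma(u,U_a)=\gamma_a$ for all $a$, except possibly at $a_0$ when we are in case (ii) and $U_{a_0}=V_t$.

Suppose first that we are not in this exceptional situation. Then $\varepsilon=0$, because $k>r$ in case (ii). So $\sum_a\gamma(u,U_a)=2n$.
\begin{itemize}
\item If all the $U_a$ have rank one, take the convolution with this frame. It is defined: for $k\geq2$ by \eqref{eq:K} and the irreducibility of $K$, and for $k=1$ because then $\lambda=\kappa_{V_t}^{-1}\neq1$. By \eqref{eq:Crank} it is level for $u$ and lowers the rank of $K$.
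\item If some $U_a$ is ramified, Lemma~\ref{lem:local}(1) and \eqref{eq:K} show that it is the only ramified one, and that it has no level $>2$. Take the Fourier move at $(a,q^\circ_{U_a})$ with frame $(U_b)$. By the same lemma and \eqref{eq:Frank}, it sends $K$ to rank $<k$, and $u$ to rank $\leq n$. So it is level.
\end{itemize}

Suppose now that we are in case (ii) and $U_{a_0}=V_t$. If $V_t$ is ramified, the last argument shows that it has no level $>2$, that the other $U_b$ have rank one, and that the Fourier move at $(a_0,q^\circ_{V_t})$ with frame $(U_b)$ lowers the rank of $K$. If $V_t$ is unramified with exponent $q$, then (ii) gives $\gamma(K,V_t)=2k-2+\beta_{a_0}(K,q)$. Hence
\[
\sum_{b\neq a_0}\gamma(K,U_b)+\beta_{a_0}(K,q)<2,
\]
and the left side is zero if $k=1$. Again the $U_b$ have rank one, and the same Fourier move lowers the rank of $K$. In both cases it sends $u$ to rank $C+\beta^*(u,V_t)=n$.

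\emph{Step 3: induction.} The moves of Step 2 can be taken from a finite set independent of $t$. Indeed, the frames consist of trivial connections and elements of $\mathcal B$, the Fourier moves occur at pivots of $u$, and the auxiliary point can be one of two fixed points outside $P$. So a single level move $\Psi$ lowers the rank of infinitely many $K_t$, and $k(\Phi\Psi^{-1})<k(\Phi)$. We conclude by induction on $k$, applied to $\Psi u$ and $\Phi\Psi^{-1}$.
\end{proof}

Together with Proposition~\ref{prop:commute}, this proves Theorem~\ref{thm:all} apart from its finiteness assertion. In particular, an element of $Gu$ is reduced if and only if it is minimal.

\section{Classes of minimal representations}\label{sec:classes}

By Proposition~\ref{prop:commute}, we may work inside the $G$-orbit of $\bm\Sigma$.

\subsection{Pivots}

We need two remarks about a point $b$. First, if $d_b\leq n$, then an optimal $V$ is a component, by Lemmas~\ref{lem:comp} and~\ref{lem:local}(1), and $m_{V,1}$ is the largest part of its circle. Secondly, if $V$, $V'$ have rank one and distinct exponents $q$, $q'$, then
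\begin{equation}\label{eq:pair}
\gamma(u,V)+\gamma(u,V')\geq n\slp(q-q')+2n-m_{V,1}-m_{V',1}\geq2n.
\end{equation}

\begin{Lemma}\label{lem:type}
The type produced by a level Fourier move of reduced data depends only on the pivot. Reduced data of the same type produce the same set of types in this way.
\end{Lemma}

\begin{proof}
Changing the linear term of $q$, or the M\"obius transformation, changes the result by a twist and an affine map. At $b\neq a$ we have $d_b\leq n$. Passing to modified coordinates removes a largest part from the circle of $\ell_b$, whatever its colour. If two optimal choices have different exponents, equality holds in \eqref{eq:pair}. Then $u$ has just two circles at $b$, with fission exponent $1$, each with the single part $n/2$, and the two choices are symmetric. The first claim now follows from (F1) and (F3).

For the second, let $u'$ be normalised at a pivot, and let $u$ have the same type. By Lemma~\ref{lem:ext} we can twist and move $u$ so that the isomorphism of types respects $\infty$ and all slopes. We can also arrange that $\one_b$ carries a largest tame part at each finite $b$. Then $Fu$ and $Fu'$ have the same type.
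\end{proof}

Level convolutions preserve types, so Theorem~\ref{thm:key} has the following consequence.

\begin{Corollary}\label{cor:closed}
Let $\mathcal F$ be a nonempty set of minimal representations. If every pivot of every member produces the type of a member, then every minimal type occurs in $\mathcal F$.
\end{Corollary}

\begin{Lemma}\label{lem:two}
Let $u$ be reduced, with pivots $(a,q)$ and $(a',q')$.
\begin{enumerate}
\item[$(1)$] If $a\neq a'$, then $d_a=d_{a'}=n$, all other points are scalar, and $\beta_a(u,q)=\beta_{a'}(u,q')=0$. Up to a twist and a M\"obius transformation, $u$ has chain form.
\item[$(2)$] If $a=a'$ and $\slp(q-q')\geq3$, then up to a twist and a M\"obius transformation $u$ has cubic form.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $\beta$, $\beta'$ for the two values, and add the pivot equations.

In (1) we get $D+(D-d_a-d_{a'})+\beta+\beta'=2n$. Since $D\geq2n$, the numerical assertions follow. Send $a$, $a'$ to $0$, $\infty$, and twist so that the other points are nonsingular and an optimal component at each of $0$, $\infty$ is tame. Then $\beta=\beta'=0$ says that all slopes are $\leq1$. The equality $d_a=n$ says that the irregularity equals the largest tame part.

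In (2) we get $2(D-d_a)+\beta+\beta'=2n$. Each exponent differs from $q$ or from $q'$ by a term of slope $\geq3$, and so contributes at least $2$ to $\beta+\beta'$. Hence $D=d_a$, $\slp(q-q')=3$, and each exponent is within slope $1$ of $q$ or of $q'$. As $\beta=\beta'=n$, each alternative holds for $n/2$ exponents. A twist and a M\"obius transformation make $a=\infty$, $q'=0$, and $q=z^3$ modulo linear terms.
\end{proof}

\subsection{The two exceptional families}

\begin{Proposition}\label{prop:chain}
A representation $u$ of chain form is reduced, and the minimal types are those of the $u_t$. The $u_t$ with $-L^-<t<L^+$ have chain form, and the two extreme ones have a single pivot.
\end{Proposition}

\begin{proof}
Note that $m_0,m_\infty\geq1$. At $0$ and at $\infty$, a tame component with a largest part has $\gamma=n$, and it is optimal by \eqref{eq:pair}. So $d_0=d_\infty=n$, the data $u$ are reduced, and the pivots are $(0,0)$ and $(\infty,0)$. Up to $\iota$, the shift is a level move at $(\infty,0)$. By (F1) it has the following effect.
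\begin{itemize}
\item At $0$, one tame part $m_0$ disappears. The invariants $(r,s)$ of each wild circle become $(r+s,s)$.
\item At $\infty$, the circles of slope $1$ leave for points of $\IC^*$. These points are nonscalar, since the departing circles have total rank $\leq m_\infty<n$. The invariants $(r,s)$ of the other wild circles become $(r-s,s)$. The wild rank at $\infty$ thus drops by $m_\infty$, so one new tame part $m_\infty$ appears.
\end{itemize}
The pivot $(0,0)$ of $Su$ leads back to the type of $u$. It is the only pivot at $0$, since all slopes there are $<1$.

If $L^+\geq2$, that is $i_0\geq2$ and $p_\infty\leq1/2$, then $Su$ has chain form, with $L^+$ lowered by one. Conversely, suppose that $Su$ has a second pivot. The point $\infty$ is nonscalar, so by Lemma~\ref{lem:two}(1) that pivot is at $\infty$, no circle has left $\infty$, and $\beta_\infty=0$ there. As the tame circle is present, the new slopes at $\infty$ are $\leq1$, which means $p_\infty\leq1/2$. The lemma also gives $d_0(Su)=n$. All slopes at $0$ being $<1$, this requires a tame part $m_0$, so $i_0\geq2$.

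Hence $Su$ has a single pivot if $L^+=1$. Apply this repeatedly in both directions, and use Corollary~\ref{cor:closed}.
\end{proof}

\begin{Proposition}\label{prop:cubic}
A representation $u$ of cubic form is reduced. The minimal types are those of $u$, $Fu$ and $F(e^{-z^3}\otimes u)$, and the last two have a single pivot.
\end{Proposition}

\begin{proof}
Any unramified $q$ differs by terms of slope $\geq3$ from all the exponents in one of the two halves. Hence $D=d_\infty\geq2n$ and $\beta_\infty(u,q)\geq n$. The latter is an equality only for $q=0$ and $q=z^3$, modulo linear terms. So $u$ is reduced and has two pivots.

All exponents of $Fu$ at $\infty$ have slope $3/2$. Thus $\beta_\infty(Fu,q)$ equals $n/2$ at the pivot $q=0$, and is $\geq n$ if $\slp q\geq2$. So there is no other pivot at $\infty$, and none elsewhere by Lemma~\ref{lem:two}(1). The other transform is symmetric, and Corollary~\ref{cor:closed} applies.
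\end{proof}

\subsection{Enriched trees of smallest rank}

Let $T_\lambda$ be the twist by $e^{-\lambda z^2/2}$. For general $\lambda$ the data $FT_\lambda u$ are of generic form. By \eqref{eq:Frank}, the enriched tree of $u$ therefore has rank
\begin{equation}\label{eq:R}
\sum_{b\neq\infty}\gamma(u,\one_b)+\sum_i\max(\slp q_i-1,1),
\end{equation}
where the $q_i$ are the exponents at $\infty$. For a normalisation of $u$ at $(a,q)$, this rank is
\[
R(a,q)=D-d_a+\sum_i\max\bigl(\slp(q_i-q)-1,1\bigr),
\]
where the $q_i$ are now the exponents at $a$.

\begin{Lemma}\label{lem:small}
Let $u$ be a reading of lowest rank of an enriched tree of smallest rank $R$. Then $u$ is reduced, and $R(a,q)=R$ for each of its pivots.
\end{Lemma}

\begin{proof}
We have $R\leq R(a,q)$ for all $(a,q)$. So $\one_b$ is optimal at every finite $b$, and $R=R(\infty,0)$.

Suppose $D<2n$. Complete the $\one_b$ to an optimal frame, apply the convolution, and move and twist the result back, so that the auxiliary point is again nonsingular. The first sum in \eqref{eq:R} is unchanged, while $2n-D$ exponents disappear at $\infty$. This contradicts the minimality of $R$. So $D\geq2n$.

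Now let $n'=D-d_a+\beta_a(u,q)\leq n$. We must show that $n'=n$ and $R(a,q)=R$. If $a=\infty$ and $\slp q\leq2$, then $R(a,q)=R$ and $n'$ is the rank of a reading, so $n'=n$. In the other cases it suffices to prove $R-R(a,q)\geq n-n'$.

If $a\neq\infty$, then $d_\infty\leq n'$. So $R\geq D-d_\infty+n\geq3n-n'$, whereas $R(a,q)\leq n'+n$.

If $a=\infty$ and $\slp q\geq3$, put $\sigma=\slp q_i$ and $\sigma'=\slp(q_i-q)$. Then
\[
\max(\sigma-1,1)-\max(\sigma'-1,1)\geq1-(\sigma'-1)_+.
\]
This is clear if $\sigma'\geq2$, and otherwise follows from $\sigma\geq3$. Summing over $i$ gives $R-R(a,q)\geq n-\beta_\infty(u,q)\geq n-n'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:small} gives the first assertion. Propositions~\ref{prop:chain} and~\ref{prop:cubic} give the lists in $(B)$ and $(C)$, and the minimality of the two forms. The cases exclude each other, since each type in $(C)$ has a single nonscalar point or a level $3/2$.

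Let $H\subset\SL_2(\IC)$ be the Borel subgroup generated by the scalings and the $T_\lambda$. It preserves types, and its complement is the union of the sets $HFT_\lambda$.

Assume that we are in case $(A)$, and take $u$ as in Lemma~\ref{lem:small}. If $u$ has no pivot, its type is the only minimal one. Otherwise replace $u$ by a normalisation at a pivot. Its tree still has smallest rank, and both $u$ and $Fu$ are minimal. Let $\mathcal F$ be the set of minimal elements of $\SL_2(\IC)\cdot u$, and let $v=Au\in\mathcal F$. One of $A^{-1}$, $FA^{-1}$ lies outside $H$, so some $FT_\lambda v$ is minimal. By \eqref{eq:Frank}, the $\one_b$ are optimal for $v$ at all finite points, and $v$ has a pivot $(\infty,q)$ with $\slp q\leq2$. By Lemma~\ref{lem:two}, all its pivots are of this kind. Each is therefore realised by some $FT_{\lambda'}v\in\mathcal F$, and Corollary~\ref{cor:closed} proves $(A)$.

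Finally, two minimal readings of a tree which have different types are related, up to $H$, by a level Fourier move $FT_\lambda$. In cases $(B)$ and $(C)$ some minimal representation has a single pivot. By Lemma~\ref{lem:type}, a tree with a reading of that type has at most two minimal types among its readings.
\end{proof}

\subsection{Eigenvalues}\label{sec:eigen}

\begin{proof}[End of the proof of Theorem~\ref{thm:all}]
Let $g\geq2$. Let $\Lambda(u)$ consist of the $w\in\Lambda$ such that $m_{V,j}(w)=0$ whenever $m_{V,j}(u)=0$. The pair $(\Lambda(u),u)$ is a lattice of finite rank with a vector, and depends only on the type of $u$. By \eqref{eq:pos} it has a positive definite sublattice of corank one. Since $(u,u)<0$, the lattice $u^\perp$ is positive definite. So the isometry group of the pair is finite.

A level move of reduced data $u$, with result $u'$, maps $\Lambda(u)$ onto $\Lambda(u')$. Indeed, if $\one_b$ is a component of $v$ for all finite $b$, then $\Lambda(v)$ is spanned by the $\breve e_{V,j}$ occurring in $v$. This condition holds before and after each application of $F^{\pm1}$ in the move. For a Fourier move, the reason is that $d_b\leq n$ away from the pivot, and that the inverse move is also level. For a convolution, Lemma~\ref{lem:red} shows that each $\ell_b$ attains $\gamma_b$, so is a component, and the two intermediate parts at $0$ both equal $n$.

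By Theorem~\ref{thm:key}, any two minimal representations thus have isometric pairs, by an isometry preserving $\chi$. There are finitely many minimal types by Theorem~\ref{thm:main}. So there are finitely many possibilities for the type together with $\chi|_{\Lambda(u)}$.

These data determine the class up to a twist. To see this, remove the scalar singularities by a twist, and index the parts by $x$. Then $\Lambda(u)$ is the kernel of the map $((m_x),n)\mapsto\bigl(\sum_{x\text{ at }a}r_xm_x-n\bigr)_a$. As $\IC^*$ is divisible, two colourings which give the same character on this kernel satisfy $\kappa'_x=\tau_a^{r_x}\kappa_x$, with $\prod_a\tau_a=1$. So they differ by a twist.
\end{proof}

\section{The number of minimal types, and examples}\label{sec:count}

\subsection{The upper bound}

Let $\nu$ be the number of minimal types. The upper bound in Theorem~\ref{thm:count} amounts to two claims: \emph{if $g=1$ then $\nu\leq2$, and if $\nu\geq4$ then $g\geq2\nu-3$.} We use
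\begin{equation}\label{eq:g}
2g-2=\sum_a\delta_a(u,u)-2n^2\geq\sum_a\sum_{V\text{ at }a}w_V(u)\gamma(u,V)-2n^2.
\end{equation}
We also apply $\gamma$ to direct summands $\Theta$ of the local data, noting that $\gamma(\Theta,V)=0$ only if $\Theta$ is scalar.

\subsubsection*{Case $(A)$}

Let $v$ be of generic form and rank $R$, with the tree of Theorem~\ref{thm:main}. Group its exponents by their quadratic term, and subtract that term. This gives local data $\Theta_i$, of rank $R_i$ and with slopes $<2$. Put $\beta_i=\beta_\infty(\Theta_i,0)$. The $i$-th nongeneric reading has rank $R-R_i+\beta_i$. Let $\mu$ be the maximum of the $R_i-\beta_i$, so that the minimal readings are those attaining it.

We have $\gamma(\Theta_i,V)\geq3\beta_i$ for every $V$. Indeed, by \eqref{eq:contrib}, an exponent of slope $\sigma=s/r\in(1,2)$ contributes at least $1+\sigma-(s+1)/r^2$. This is $\geq3(\sigma-1)$, because $4-2\sigma\geq2/r\geq(s+1)/r^2$. For the component $V$ of $v$ which corresponds to a component $V'$ of $\Theta_i$, it follows that
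\[
\gamma(v,V)=3(R-R_i)+\gamma(\Theta_i,V')\geq3R-3\mu.
\]
So \eqref{eq:g} gives $2g-2\geq R(R-3\mu)$.

Choose $\nu$ indices giving the distinct minimal types. Each has $R_i\geq\mu$. At most one of these $\Theta_i$ is scalar, since scalar ones have rank $\mu$ and give readings of the same type. If $g=1$ and $\nu\geq3$, then $R=3\mu$ and there are just three $\Theta_i$, each of rank $\mu$. By \eqref{eq:g} all the $\gamma(\Theta_i,V')$ vanish, so all three are scalar, a contradiction.

Let $\nu\geq4$. If $\mu\geq2$, then $2g-2\geq4\nu(\nu-3)$. If $\mu=1$, then $R\geq2\nu-1$, and $2g-2\geq(2\nu-1)(2\nu-4)$. Both give $g>2\nu$.

\subsubsection*{Case $(B)$}

Put $L=L^++L^-\geq2$, so that $\nu\leq L+1$. The data $u_{L^+}$ have at least $L$ parts $m_\infty$ at $\infty$, and similarly at the other end of the chain. Hence $n\geq Lm_a$ for $a=0,\infty$.

A tame component of $u$ has $\gamma\geq n$. Let $V$ be a wild component at $a$, of slope $p=s/r$. At most $m_a/p$ exponents are aligned with it, and $(s+1)/r^2\leq2p^2$. So \eqref{eq:contrib} gives $\gamma(u,V)\geq n+p(n-2m_a)$. The sum of the $w_Vp$ at $a$ is $m_a$, whence
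\begin{equation}\label{eq:chain}
2g-2\geq m_0(n-2m_0)+m_\infty(n-2m_\infty).
\end{equation}

If $g=1$, then $m_0=m_\infty=n/2$ and $L=2$. At each point the wild summand $\Theta$ has irregularity $n/2$, slopes $\leq1$ and rank $\leq n/2$. So it has rank $n/2$ and pure slope $1$. Its components satisfy $\gamma(u,V)=n+\gamma(\Theta,V)$, so $\Theta$ is scalar by \eqref{eq:g}. The type of $u$ is then symmetric in $0$ and $\infty$, and $\nu\leq2$.

If $m_0=m_\infty=1$, each point has $i_a$ tame parts equal to $1$ and one wild circle, of multiplicity one and slope $1/(n-i_a)$. The index $t$ ranges over the integers for which $i_0-t$ and $i_\infty+t$ lie in $[0,n]$. Exchanging these two numbers reverses the chain and preserves types. Since $L\leq n\leq g+1$ by \eqref{eq:chain}, we get $\nu\leq\lfloor L/2\rfloor+1\leq\lfloor(g+3)/2\rfloor$.

Finally, suppose that $m=\max(m_0,m_\infty)\geq2$ and $\nu\geq4$, so that $L\geq3$. One term of \eqref{eq:chain} is $m(n-2m)\geq4L-8$. By concavity the other is at least $\min(n-2,\,m(n-2m))\geq2L-2$. Thus $g\geq3L-4\geq2L-1\geq2\nu-3$.

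\subsubsection*{Case $(C)$}

Here $\nu\leq3$. A component $V$ of one half $\Theta$ has $\gamma(u,V)=2n+\gamma(\Theta,V)$. If $g=1$, both halves are scalar by \eqref{eq:g}. The two Fourier transforms then have the same type, so $\nu\leq2$. This proves the upper bound.

\subsection{Long chains}

Let $n=g+1$ and $\vartheta=z\partial_z$. Consider the operator
\[
z^2+zP(\vartheta)+Q(\vartheta),
\]
with $P$, $Q$ monic of degree $n$, and general subject to $Q(0)=0$. At $\infty$ it has a single circle, of slope $1/n$, so it is irreducible. Its other singularities are regular, with parts $(1,\dots,1)$ at $0$ and $(n-1,1)$ at $-1$.

Its Fourier transform $u$ has rank $n$. At $0$ it has one tame part $1$ and a circle of slope $1/(n-1)$. At $\infty$ it has $n-1$ tame parts $1$ and a circle of slope $1$. So $u$ has chain form, with $L^+=1$ and $L^-=n-1$. At both points $\delta_a(u,u)=n^2+n-2$, so the dimension is $2n-2=2g$.

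The wild circles of $u_t$ have ramification orders $n-1+t$ and $1-t$, where order $0$ means that the circle is absent. This gives $\lfloor n/2\rfloor+1=\lfloor(g+3)/2\rfloor$ minimal types, with pairwise distinct fission forests.

\begin{Remark}
In this example $D-d_a\geq n$ at every point of every $u_t$, so by Lemma~\ref{lem:small} all enriched trees have rank $\geq2n$. The normalisations at the pivots have trees of rank $2n$, with two principal subtrees. For $n\geq4$ one such tree cannot account for all the minimal forests. So the short fission tree of smallest rank, a natural candidate for the invariant asked for in \cite{D25}, is not unique in general.
\end{Remark}

\subsection{Three types in dimension four}

Consider the rank four system $Y'=(A+B/z+C/z^2)Y$, where $A=\operatorname{diag}(1,1,0,0)$ and $C$ is a projector of rank one. Take $B$ with distinct eigenvalues $b_i$ and with scalar diagonal $2\times2$ blocks $\alpha$, $\alpha'$. The residue of the tame summand at $0$ has characteristic polynomial $\sum_ic_i\prod_{j\neq i}(x-b_j)$, where the $c_i$ are the diagonal entries of $C$ in an eigenbasis of $B$. They are subject only to $\sum c_i=1$, so the roots $\lambda_1$, $\lambda_2$, $\lambda_3$ are arbitrary.

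Choose $1,\alpha,\alpha',\lambda_1,\lambda_2,\lambda_3$ linearly independent over $\mathbb Q$. If the system were reducible, a nonzero subconnection or quotient would be regular at $0$, and the relation $\chi=1$ for it would contradict this choice. So we obtain effective data $u$ of chain form, with $(m_0,m_\infty)=(1,2)$, $L^\pm=1$ and $g=2$. The three types are listed below, with the parts in parentheses.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
& at $0$ & at $\infty$ & third point\\
\hline
$u_{-1}$ & tame $(1,1,1,1)$ & slope $1/2$ $(2)$ & tame $(3,1)$\\
$u_0$ & tame $(1,1,1)$, slope $1$ $(1)$ & tame $(2)$, slope $1$ $(2)$ & none\\
$u_1$ & tame $(1,1)$, slope $1/2$ $(1)$ & tame $(2,2)$ & tame $(2,2)$\\
\hline
\end{tabular}
\end{center}
They belong to the degenerations of the Sasano system \cite{KNS,Kaw}. This completes the proof of Theorem~\ref{thm:count}.

\subsection{Painlev\'e moduli spaces}

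The standard representation of Painlev\'e~II has cubic form, and that of Painlev\'e~III has chain form. Each space has exactly two minimal types, the second being the Flaschka--Newell representation and degenerate Painlev\'e~V respectively. The standard representations of Painlev\'e~I, Painlev\'e~VI and doubly degenerate Painlev\'e~III have no pivot. For Painlev\'e~IV, Painlev\'e~V and degenerate Painlev\'e~III, every pivot gives back the standard type. Hence the rank two entries in the tables of \cite[Section 4.1]{D24} exhaust the types of rank two representations of these spaces.

\end{document}
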